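\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\epsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\nul}{nul}

\begin{document}

\title{All rational tau functions of the constrained CKP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the rational solutions of the $(k,m)$-constrained CKP hierarchy, for all $k$ and $m$ and on every constant background. Each is given by a unique Gram determinant attached to a rational function and a finite family of partitions. A count of hooks decides which families occur. The solutions of a given type form the product of an affine space and a variety of matrices of bounded rank supported on Young diagrams, which yields free parameters, dimensions and irreducible components. We also extend the determinant construction of Chen, Cheng and Wang to a necessary and sufficient condition.
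\end{abstract}

\maketitle

\section{Introduction}

The CKP hierarchy \cite{DJKM} is the system
\begin{equation}\label{ckp}
L_{t_n}=[B_n,L],\qquad B_n=(L^n)_{\ge0},\qquad L^*=-L,\qquad n=1,3,5,\dots,
\end{equation}
for an operator $L=\pa+u\pa^{-1}+\cdots$, where $\pa=\pa_x$ and $x=t_1$. We write $\bar t=(t_3,t_5,\dots)$. Solutions are complex formal power series at a base point $(x,\bar t)=(x_0,0)$, so they are determined by their values at $\bar t=0$.

One has $L=W\pa W^{-1}$ with $W^*=W^{-1}$. The wave function $\psi=We^{\xi}$, where $\xi=\sum t_n\la^n$, satisfies $L\psi=\la\psi$ and $\psi_{t_n}=B_n\psi$. By Chang and Wu \cite{CW}, there is a tau function such that
\begin{equation}\label{tau}
\psi^2=\frac1{2\la}\,\pa_x\Big(e^{2\xi}\,\frac{\tau^2(t-2[\la^{-1}])}{\tau^2(t)}\Big),\qquad u=\pa_x^2\log\tau^2,
\end{equation}
where $[\la^{-1}]=(\la^{-1},\la^{-3}/3,\dots)$. The operator $L$ fixes $\tau$ up to the exponential of an affine function of $t$.

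Let $k\ge1$, $m\ge0$ and $\ep=(-1)^k$. The $(k,m)$-constrained CKP hierarchy \cite{Loris99,Loris01,HWC} consists of \eqref{ckp} and
\begin{equation}\label{con}
(L^k)_{<0}=\sum_{i=1}^m\big(q_{1,i}\pa^{-1}q_{2,i}-\ep\,q_{2,i}\pa^{-1}q_{1,i}\big),
\end{equation}
where each $q$ is an eigenfunction, that is, $q_{t_n}=B_n(q)$. We say that $L$ solves this hierarchy if such eigenfunctions exist. Let $r(L)$ be the least number of terms $f\pa^{-1}g$ needed to write $(L^k)_{<0}$ at $\bar t=0$. Then $L$ is a solution exactly when $r(L)\le2m$ (Lemma \ref{rank}).

Chen, Cheng and Wang \cite{CCW} recently found the bilinear form of \eqref{con}. They also built determinant solutions from $L=\pa$ for all $k$ and $m$, extending \cite{Loris99,HWC}. Their result is a sufficient condition, and it does not say which solutions exist.

Completeness results are known for neighbouring systems. Kac and van de Leur \cite{KL} found all polynomial tau functions of the CKP hierarchy and of its reductions with $m=0$. For the vector constrained KP hierarchy, van de Leur \cite{vdL} gave a Grassmannian criterion (see also \cite{HL,AL}) and a determinant formula producing all polynomial tau functions. That formula is not a unique parametrization and does not impose the CKP condition. On nonzero backgrounds, families of rational solutions have been constructed for $k=m=1$, which is the Sasa--Satsuma equation \cite{WZSF,YY}.

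We first determine exactly when a Darboux determinant solves \eqref{con}. A \emph{potential} on a space $H$ of eigenfunctions is a symmetric bilinear choice of the squared eigenfunction potentials, which are defined by $\Om(f,g)_{t_n}=\Res_\pa(\pa^{-1}fB_ng\pa^{-1})$. Apart from this symmetry, its integration constants are arbitrary. Put
\[
\beta_n(f,g)=\sum_{j=0}^{n-1}(-1)^jf^{(j)}g^{(n-1-j)}.
\]

\begin{theorem}\label{T1}
Let $H$ be a space of solutions of $h_{t_n}=h^{(n)}$ with basis $h_1,\dots,h_M$. Let $\Om$ be a potential on $H$ that is nondegenerate at the base point, and let $L$ be the CKP solution with $\tau=\sqrt{\det\Om(h_i,h_j)}$. On $H_0=\{h\in H:h^{(k)}\in H\}$ define
\begin{equation}\label{S}
S(f,g)=\Om(f,g^{(k)})-\ep\,\Om(g,f^{(k)})-\beta_k(f,g).
\end{equation}
Then $S$ is independent of $t$, and
\begin{equation}\label{rk1}
r(L)=2\dim(H/H_0)+\rk S .
\end{equation}
Moreover, $L$ solves the $(k,m)$-constrained CKP hierarchy if and only if $H$ has a basis consisting of
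\begin{itemize}
\item a basis of a $\pa^k$-invariant subspace, and
\item at most $m$ chains $f_j,f_j^{(k)},\dots,f_j^{(kN_j)}$,
\end{itemize}
such that $S$ vanishes on the span of all basis vectors other than the chain ends $f_j^{(kN_j)}$. The eigenfunctions are then given by \eqref{qform}.
\end{theorem}

\begin{remark}
Theorem 2 of \cite{CCW} is the ``if'' part for an invariant subspace spanned by functions $e^{\xi(t,\la_j)}$. The condition on $S$ is not stated there, and it is needed. For example, take $k=m=1$, $f=1+x^2$ and $H=\operatorname{span}(f,f')$, with $\Om$ vanishing at $t=0$ as in \cite[Remark 2]{CCW}. Then $S(f,f)=-1$, so $r(L)=3$.
\end{remark}

Our main result classifies the rational solutions. We call $L$ \emph{rational} if
\begin{equation}\label{rat}
u=u_0+\pa_x^2\log\sigma,
\end{equation}
where $u_0\in\C$ and $\sigma$ is a monic polynomial in $x$ with coefficients in $\C[[\bar t]]$, nonzero at the base point. Thus $\tau^2$ is a polynomial in $x$ up to a Gaussian factor. The classification uses three kinds of data.

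\emph{Backgrounds.} A background is a rational function $R(z)=z^k+O(z^{k-2})$ with $R(-z)=\ep R(z)$. Let $\nu$ be the number of its finite poles, counted with multiplicity. Let $d_c\ge1$ be its local degree at $c\in\C$. Then $d_{-c}=d_c$ and $d_0\equiv k\pmod 2$. With $\ell=R^{1/k}=z+O(z^{-1})$, set
\[
b_n=(\ell^n)_{\ge0},\qquad \theta=\sum_nt_nb_n(z),\qquad Q_R=\frac12\sum_{n,j\text{ odd}}t_nt_j\Res_z(\ell^jb_n').
\]
Here $\Res_z$ is the coefficient of $z^{-1}$ at infinity. The zero background $R=z^k$ has $\theta=\xi(t,z)$ and $Q_R=0$.

\emph{Types.} A type is a family $\mu=(\mu_c)_{c\in\C}$ of partitions, almost all empty, such that $\mu_{-c}$ is the conjugate of $\mu_c$. The \emph{mirror} of the cell $(i,j)$ of $\mu_c$ is the cell $(j,i)$ of $\mu_{-c}$. A \emph{pivot} is a cell of $\mu_c$ with hook length exactly $d_c$. Let $\gamma$ be the total number of pivots over all $c$.

Let $Y_c$ consist of the cells of $\mu_c$ with hook length greater than $d_c$ that share no row or column with a pivot. After the pivot rows and columns are deleted, $Y_c$ is a Young diagram. Define
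\[
\cM=\big\{A=(A_c):\ A_c\text{ is a matrix supported on }Y_c,\ \ A_{-c}=-(-1)^{d_c}A_c^{\mathsf T}\big\},
\]
and put $\rk A=\sum_c\rk A_c$. Thus $A_0$ is symmetric for odd $k$ and skew for even $k$. Let $D$ be the number of mirror orbits of cells of $\mu$, and let $N=D-\dim\cM$.

\emph{Parameters.} A parameter $a\in\C^D$ assigns a number $a^c_{ij}=a^{-c}_{ji}$ to each cell. Let $\zeta_c=z-c+\cdots$ be the local coordinate in which $R-R(c)$ is a multiple of $\zeta_c^{d_c}$. If $c$ is a pole, we require instead that $R$ be a multiple of $\zeta_c^{-d_c}$. Put $E_{c,p}=\zeta_c^p\sqrt{\zeta_c'}$, $p_{c,i}=i-1-\mu_{c,i}$ and
\begin{equation}\label{w}
w_{c,i}=E_{c,p_{c,i}}+\sum_{j\le\mu_{c,i}}(-1)^{p_{-c,j}}\,a^c_{ij}\,E_{c,-1-p_{-c,j}}\qquad(i\ge1).
\end{equation}
Let $I$ be the finite set of pairs $\alpha=(c,i)$ with $p_{c,i}<0$. For $\alpha\in I$, let $v_\alpha=e^{-\theta}w_\alpha\in\C((z-c))$, and let the rational function $\pi v_\alpha$ be its principal part. Finally set
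\begin{equation}\label{main}
\Om_{\alpha\beta}=\Res_{z=c}\,v_\alpha(z)\,(\pi v_\beta)(-z),\qquad
\tau_{R,\mu,a}=\sqrt{e^{Q_R}\det(\Om_{\alpha\beta})_{\alpha,\beta\in I}} .
\end{equation}

\begin{theorem}\label{T2}
\textup{(a)} The function \eqref{main} is the tau function of a rational CKP solution $L_{R,\mu,a}$, and $\det\Om$ has degree $\sum_c|\mu_c|$ in $x$.

\textup{(b)} Every rational solution of the $(k,m)$-constrained CKP hierarchy equals $L_{R,\mu,a}$ for exactly one triple $(R,\mu,a)$.

\textup{(c)} For each $R$ and $\mu$ there is a polynomial isomorphism $\C^D\to\C^N\times\cM$, $a\mapsto(y,A)$, such that
\begin{equation}\label{rk2}
r(L_{R,\mu,a})=\nu+\gamma+\rk A .
\end{equation}
Hence solutions of background $R$ and type $\mu$ exist if and only if $s=2m-\nu-\gamma$ is nonnegative. They form the variety
\[
X_m(R,\mu)\cong\C^N\times\{A\in\cM:\rk A\le s\}.
\]
\end{theorem}

The isomorphism in (c) is an explicit Schur complement, and the rank condition can be solved completely. A \emph{placement} $\cP$ is a mirror-invariant set of cells, called rooks, of the diagrams $Y_c$, with no two in the same row or column of one diagram. For even $k$, mirror-fixed cells are not allowed as rooks and are ignored in the following counts.

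Let $o(\cP)$ be the number of mirror orbits of rooks. Let $\delta(\cP)$ be the number of mirror orbits of cells of the $Y_c$ that lie weakly left of a rook in its row or weakly above a rook in its column. Write $\cP\le\cP'$ if, for all $c,i,j$, the placement $\cP'$ has at least as many rooks as $\cP$ in the part of $Y_c$ with row index $\ge i$ and column index $\ge j$.

\begin{corollary}\label{C}
The variety $X_m(R,\mu)$ is a disjoint union of strata
\[
X_{\cP}\cong(\C^*)^{o(\cP)}\times\C^{N+\delta(\cP)-o(\cP)},
\]
one for each placement with at most $s$ rooks. Its irreducible components are the closures of the strata for which $\cP$ is maximal among these placements. Its dimension is $N+\max\delta(\cP)$.
\end{corollary}

\begin{remark}
The reductions treated in \cite{KL} correspond to $R=z^k$, $m=0$ and $\mu_c=\emptyset$ for $c\ne0$. Local conditions at points $c$ form Wilson's adelic Grassmannian \cite{Wi}. The exchange of $x$ and $\pa$ in Section \ref{compl} comes from the theory of bispectral operators \cite{Wi,BHY}. The decomposition of matrices on a Young diagram by rook placements is due to Haglund \cite{Ha}; see \cite{CGR} for symmetric and alternating matrices. The main new step is the reduction of \eqref{con} to such matrices in Section \ref{cell}.
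\end{remark}

Section 2 relates the constraint to the rank of a bilinear form and proves Theorem \ref{T1}. Section 3 proves Theorem \ref{T2} and Corollary \ref{C}. Examples follow in Section 4, and conclusions in Section 5.

\section{The rank of a constrained CKP solution}

In this section we express \eqref{con} as a rank condition and then compute this rank after a Darboux transformation.

\subsection{The bilinear equation and the rank}

For pseudo-differential operators $P_1,P_2$ there is the standard equivalence (see \cite{Di} and \cite[Lemmas 1, 2]{CCW})
\begin{equation}\label{ker}
(P_1P_2^*)_{<0}=\sum_if_i\pa^{-1}g_i
\iff\Res_z(P_1e^{xz})(P_2e^{-x'z})=\sum_if_i(x)g_i(x').
\end{equation}
For an operator $K=1+O(\pa^{-1})$ regular at $x_0$, let $V_K$ be the span of the series
\[
e^{-x_0z}\pa_x^j(Ke^{xz})\big|_{x=x_0}=z^j+\cdots,\qquad j\ge0.
\]
For $R\in\C((z^{-1}))$ put $\cB_R(f,g)=\Res_zR(z)f(z)g(-z)$. The next lemma is the CKP form of the criterion in \cite{vdL,HL}.

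\begin{lemma}\label{rank}
\textup{(a)} The least number of terms $f\pa^{-1}g$ in $(KR(\pa)K^*)_{<0}$ is the rank of $\cB_R$ on $V_K$. In particular, $\cB_1$ vanishes on $V_K$ if $KK^*=1$.

\textup{(b)} A CKP solution $L$ solves the $(k,m)$-constrained hierarchy if and only if $r(L)\le2m$.
\end{lemma}

\begin{proof}
Apply \eqref{ker} with $P_1=KR(\pa)$ and $P_2=K$. The Taylor coefficients of the residue at $x=x'=x_0$ form a Gram matrix of $\cB_R$ on $V_K$. This proves (a).

In (b), necessity is clear. For sufficiency take $K=W|_{\bar t=0}$. The form $\cB_{\la^k}$ is symmetric for odd $k$ and skew for even $k$, and its rank on $V_K$ is at most $2m$. Over $\C$ it can therefore be written as
\begin{equation}\label{dec}
\sum_{i=1}^m(\omega_{1,i}\otimes\omega_{2,i}-\ep\,\omega_{2,i}\otimes\omega_{1,i})
\end{equation}
with linear functionals $\omega_{1,i},\omega_{2,i}$. Since $\psi_{t_n}=B_n\psi$, all Taylor coefficients of $e^{-x_0\la}\psi$ lie in $V_K$. Applying the functionals to these coefficients gives eigenfunctions $q_{1,i},q_{2,i}$ with
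\[
\Res_\la\la^k\psi(t,\la)\psi(t',-\la)=\sum_i\big(q_{1,i}(t)q_{2,i}(t')-\ep\,q_{2,i}(t)q_{1,i}(t')\big).
\]
Setting $\bar t'=\bar t$ and using \eqref{ker} gives \eqref{con}.
\end{proof}

\subsection{The CKP Darboux transformations}\label{darb}

We use the following known result; see \cite{HWC} and \cite[Corollary 6]{WGC}. Let $L_0$ be a CKP solution with wave function $\psi_0$ and tau function $\tau_0$. Let $h$ be a column of eigenfunctions, and let $\Om$ be a symmetric matrix of their potentials, invertible at the base point. Put
\begin{equation}\label{T}
g=\Om^{-1}h,\qquad T=1-g^{\mathsf T}\pa^{-1}h .
\end{equation}
Then $T^*=T^{-1}$, and $TL_0T^{-1}$ is a CKP solution with wave function $T\psi_0$ and tau function $\sqrt{\det\Om}\,\tau_0$. For every eigenfunction $v$ of $L_0$ and every choice of the potentials $\Om(h,v)$, the function
\[
\widehat v=v-g^{\mathsf T}\Om(h,v)
\]
is an eigenfunction of $TL_0T^{-1}$. Taking $v=0$ with constant potentials shows that each $g_i$ is one as well.

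\subsection{Proof of Theorem \ref{T1}}

Extend $\Om$ to a bilinear potential on $H\times(H+\pa^kH)$, so that \eqref{S} defines $S$ on all of $H$. We have $S(g,f)=-\ep S(f,g)$.

For odd $n$ we have $\Om(f,g)_{t_n}=\beta_n(f,g)$. The bilinear operator $\beta_j$ has symbol $(b^j-(-a)^j)/(a+b)$. Hence $\pa_{t_n}S$ is a bilinear differential operator with symbol
\[
\frac{a^n+b^n}{a+b}(b^k-\ep a^k)-(a^n+b^n)\frac{b^k-\ep a^k}{a+b}=0,
\]
and $S$ is constant.

Put $\Theta_{ij}=\Om(h_i,h_j^{(k)})$ and $\beta_{ij}=\beta_k(h_i,h_j)$. Integration by parts gives
\[
(\pa^{-1}h_i\pa^kh_j\pa^{-1})_{<0}=\Theta_{ij}\pa^{-1}-\pa^{-1}(\Theta_{ij}-\beta_{ij}).
\]
Since $T^*=1+h^{\mathsf T}\pa^{-1}g$, it follows that
\[
(T\pa^kT^*)_{<0}=h^{(k)\mathsf T}\pa^{-1}g-\ep\,g^{\mathsf T}\pa^{-1}h^{(k)}-g^{\mathsf T}\Theta\pa^{-1}g+g^{\mathsf T}\pa^{-1}(\Theta-\beta)g .
\]
Let $\eta=h^{(k)}-\Theta^{\mathsf T}g$, so that $\eta_j=\widehat{h_j^{(k)}}$. The matrix of $S$ is $\Theta-\ep\Theta^{\mathsf T}-\beta$. Therefore
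\begin{equation}\label{Lk}
(L^k)_{<0}=\eta^{\mathsf T}\pa^{-1}g-\ep\,g^{\mathsf T}\pa^{-1}\eta+\sum_{i,j}S_{ij}\,g_i\pa^{-1}g_j .
\end{equation}

Let $m_0=\dim H/H_0$, and choose the basis so that its first $M-m_0$ vectors span $H_0$. Since $\widehat v=0$ for $v\in H$, only the last $m_0$ entries of $\eta$ can be nonzero. We claim that these entries and $g_1,\dots,g_M$ are linearly independent at $\bar t=0$.

A relation has the form $\widehat v+g^{\mathsf T}\mathbf c=0$. Here $\mathbf c$ is a constant vector and $v$ is a combination of the last $m_0$ functions $h_j^{(k)}$, which are independent modulo $H$. Put $\mathbf y=\Om(h,v)-\mathbf c$. Then $v=g^{\mathsf T}\mathbf y$, and
\[
(\Om^{-1}\mathbf y)_x=g\,(v-g^{\mathsf T}\mathbf y)=0.
\]
So $v=h^{\mathsf T}\Om^{-1}\mathbf y$ lies in $H$. This forces $v=0$, then $\mathbf y=0$, and then $\mathbf c=0$, which proves the claim.

By \eqref{ker}, $r(L)$ is now the rank of the coefficient matrix of \eqref{Lk} in these functions. That matrix is
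\[
\begin{pmatrix}S|_{H_0}&*&0\\ *&*&-\ep\,1_{m_0}\\0&1_{m_0}&0\end{pmatrix},
\]
and \eqref{rk1} follows.

A maximal $S$-isotropic subspace of $H_0$ has codimension $m_0+\lceil\frac12\rk S|_{H_0}\rceil$ in $H$. Hence $r(L)\le2m$ if and only if some isotropic $H_1\subset H_0$ has codimension $m_1\le m$ in $H$.

Apply Kronecker's normal form \cite[Chapter XII]{Ga} to the two maps $H_1\to H$ given by $\pa^k$ and by inclusion. The inclusion is injective, so only two kinds of blocks occur. Jordan blocks with finite eigenvalues give the invariant subspace, and $m_1$ blocks of size $(N_j+1)\times N_j$ give the chains. Conversely, a basis as in the theorem provides such a subspace $H_1$.

Finally, order the basis so that the chain ends come last, and put $M_1=M-m_1$. Then \eqref{Lk} becomes \eqref{con} with
\begin{equation}\label{qform}
q_{2,j}=g_{M_1+j},\qquad
q_{1,j}=\eta_{M_1+j}+\sum_{i\le M_1}S_{i,M_1+j}\,g_i+\frac12\sum_{i>M_1}S_{i,M_1+j}\,g_i
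\end{equation}
for $j\le m_1$, and with the remaining $q$ equal to zero. These are eigenfunctions by Section \ref{darb}. \qed

\section{The rational tau functions of the constrained CKP hierarchy}

In this section we construct the solutions \eqref{main}, show that there are no others, and solve the constraint on each family.

\subsection{Darboux transformations on a constant background}

\begin{lemma}\label{seed}
The CKP solution $L_0=\ell(\pa)$ has $B_n=b_n(\pa)$, and one may take $\tau_0^2=e^{Q_R}$.
\end{lemma}

\begin{proof}
Let $z=z(\la)$ be the inverse of $\la=\ell(z)$, and put $Q_{nj}=\Res_z\ell^jb_n'$. Changing variables in the residue gives
\[
b_n(z(\la))=\la^n-\sum_{j\text{ odd}}Q_{nj}\la^{-j}/j.
\]
The identity $\Res_z\ell^j(\ell^n)'=0$ gives $Q_{nj}=Q_{jn}$. Hence $Q_R(t-2[\la^{-1}])-Q_R(t)$ equals $2\theta-2\xi$ up to a term independent of $t$.

The wave function of $L_0$ is $e^\theta$ times a series in $\la^{-1}$ with constant coefficients. By \eqref{tau}, $\log\tau_0^2$ therefore satisfies the same relation as $Q_R$. The first derivatives of $\log\tau_0^2-Q_R$ are invariant under the shift by $-2[\la^{-1}]$, so they are constant.
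\end{proof}

Let $C=-C$ be a finite set containing $0$. Once $R$ and $\mu$ are given, we enlarge $C$ to contain the poles of $R$ and the support of $\mu$. Put
\[
F=\bigoplus_{c\in C}\C((z-c)),\qquad O=\bigoplus_{c\in C}O_c,\qquad O_c=\C[[z-c]].
\]
The space $F$ carries the symplectic form
\[
\langle f,g\rangle=\sum_{c\in C}\Res_{z=c}f_c(z)g_{-c}(-z).
\]
Let $\cA\subset F$ be the ring of rational functions whose finite poles lie in $C$, and let $\cA_-$ be the subspace of those vanishing at infinity. Then $F=O\oplus\cA_-$, both summands are isotropic, and $\pi$ is the projection onto $\cA_-$. On $\cA$ the form $\langle\,,\rangle$ equals $\cB_1$. Since $\theta$ is odd in $z$, multiplication by $e^{-\theta}$ preserves the form.

Call $U=\bigoplus U_c\subset F$ \emph{admissible} if it is isotropic and each $U_c$ contains $(z-c)^nO_c$ with codimension $n$ for large $n$. A dimension count then gives $U^\perp=U$. For admissible $U$ put
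\[
V(U)=\cA\cap e^{-x_0z}U.
\]
This space is dense in $e^{-x_0z}U$, because $\cA$ is dense in $F$ and $U$ is open.

\begin{lemma}\label{adm}
Fix $R$. The admissible subspaces are exactly the closed spans of the vectors \eqref{w}. The pair $(\mu,a)$ is determined by the subspace.
\end{lemma}

\begin{proof}
The parity of $R$ gives $\zeta_{-c}(-z)=-\zeta_c(z)$. Hence
\begin{equation}\label{EE}
\langle E_{c,p},E_{-c,p'}\rangle=(-1)^{p'}\delta_{p+p',-1}.
\end{equation}
The codimension condition says that the orders at $c$ of the elements of $U_c$ are the numbers $i-1-\mu_{c,i}$, for a unique partition $\mu_c$. The missing orders are $\mu'_{c,j}-j$, where $\mu'_c$ is the conjugate partition \cite[I.(1.7)]{Mac}.

By isotropy, an order in $U_c$ and an order in $U_{-c}$ never have sum $-1$. This forces $\mu_{-c}=\mu_c'$. Gaussian elimination now gives a unique basis of the form \eqref{w}. By \eqref{EE}, $\langle w_{c,i},w_{-c,j}\rangle=a^c_{ij}-a^{-c}_{ji}$ on the cells of $\mu_c$, and this pairing is zero elsewhere.
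\end{proof}

\begin{proposition}\label{constr}
Let $U$ correspond to $(R,\mu,a)$, and put $h_\alpha=\langle v_\alpha,1\rangle$.

\textup{(a)} The $h_\alpha$ are eigenfunctions of $\ell(\pa)$, and $\Om$ in \eqref{main} is a symmetric matrix of their potentials.

\textup{(b)} The determinant $\det\Om$ is a polynomial in $x$ of degree $\sum|\mu_c|$ with constant leading coefficient. At $\bar t=0$, the operator $T$ of \eqref{T} has rational coefficients and tends to $1$ as $x\to\infty$.

\textup{(c)} We have $\det\Om(x_0,0)\ne0$ if and only if $V(U)\cap\cA_-=0$. In that case $V_T=V(U)$, where $T$ is taken at $\bar t=0$.
\end{proposition}

\begin{proof}
(a) We have $\pa_{t_n}v_\alpha=-b_n(z)v_\alpha=b_n(\pa)v_\alpha$, so $h_\alpha$ is an eigenfunction. Next, $\Om_{\alpha\beta}=\langle v_\alpha,\pi v_\beta\rangle$. The identity
\[
0=\langle v_\alpha,v_\beta\rangle=\langle v_\alpha,\pi v_\beta\rangle+\langle\pi v_\alpha,v_\beta\rangle
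\]
shows that $\Om$ is symmetric. The expansion of $\pi v_\beta$ at infinity is
\begin{equation}\label{piv}
\pi v_\beta=\sum_{j\ge0}(-1)^jh_\beta^{(j)}z^{-j-1}=e^{-xz}\pa^{-1}(h_\beta e^{xz}).
\end{equation}
Since $b_n$ is odd,
\[
\pa_{t_n}\Om_{\alpha\beta}=\langle v_\alpha,\,b_n\pi v_\beta-\pi(b_nv_\beta)\rangle.
\]
The second argument is the polynomial part of $b_n\pi v_\beta$. Also $\langle v_\alpha,z^j\rangle=h_\alpha^{(j)}$. So by \eqref{piv}, a monomial $z^l$ of $b_n$ contributes $\beta_l(h_\alpha,h_\beta)$, as the definition of a potential requires.

(b) For $\alpha=(c,i)$ put $c_\alpha=c$ and $n_\alpha=\mu_{c,i}-i$. Then $e^{\theta(t,c_\alpha)}h_\alpha$ is a polynomial in $x$ with leading term $(-x)^{n_\alpha}/n_\alpha!$. By \eqref{main}, $e^{\theta(t,c_\alpha)+\theta(t,c_\beta)}\Om_{\alpha\beta}$ is also a polynomial in $x$.

We know that $\pa_x\Om_{\alpha\beta}=h_\alpha h_\beta$. So the latter polynomial has degree $n_\alpha+n_\beta$ if $c_\alpha+c_\beta\ne0$. If $c_\alpha+c_\beta=0$, its leading term is
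\[
\frac{(-1)^{n_\alpha+n_\beta}\,x^{n_\alpha+n_\beta+1}}{n_\alpha!\,n_\beta!\,(n_\alpha+n_\beta+1)} .
\]
Let $\Delta=\operatorname{diag}(x^{n_\alpha}e^{-\theta(t,c_\alpha)})$. We obtain
\[
\Om=x\,\Delta\big(J+O(x^{-1})\big)\Delta,\qquad h^{(j)}=\Delta\cdot O(1).
\]
The constant matrix $J$ pairs the indices over $c$ with those over $-c$. These two sets have the same size, and each block is a rescaled Cauchy matrix. So $J$ is invertible, and the exponentials cancel in $\det\Om$.

The degree of $\det\Om$ is $\sum_\alpha(2n_\alpha+1)=\sum_c|\mu_c|$. The coefficients $\pm h^{\mathsf T}\Om^{-1}h^{(j)}$ of $T-1$ are rational in $x$ and are $O(x^{-1})$.

(c) The space $U$ is spanned by $U\cap O$ and the $w_\alpha$ with $\alpha\in I$. If $v\in e^{-\theta}(U\cap O)$, then $\langle v,1\rangle=0$ and $\langle v,\pi v_\beta\rangle=\langle v,v_\beta\rangle=0$.

Since $U=U^\perp$, a combination $\sum y_\beta\pi v_\beta$ therefore lies in $e^{-\theta}U$ exactly when $\Om y=0$. The $\pi v_\beta$ are independent, and every element of $\cA_-\cap e^{-\theta}U$ is such a combination. This proves the first assertion.

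By \eqref{piv}, $Te^\theta=e^\theta\chi$ with $\chi=1-\sum g_\beta\pi v_\beta$. We have $\langle v_\alpha,\chi\rangle=h_\alpha-(\Om g)_\alpha=0$, so $e^\theta\chi\in U$. Hence $V_T\subset V(U)$. The space $V_T$ has an element of every degree $j\ge0$, and $V(U)\cap\cA_-=0$. So the two spaces are equal.
\end{proof}

\subsection{Completeness}\label{compl}

\begin{lemma}\label{dress}
Let $L$ be a rational CKP solution. At $\bar t=0$ we have
\[
L=K\ell(\pa)K^*,\qquad KK^*=1,\qquad K=\sigma^{-1}\sum_{j=0}^nx^jP_j(\pa)=1+O(\pa^{-1}).
\]
Here $n=\deg\sigma$, $P_j\in\C[[\pa^{-1}]]$, $P_n=1$, and $\ell=z+O(z^{-1})$ is an odd series.
\end{lemma}

\begin{proof}
By \eqref{rat}, $\tau^2=e^{u_0x^2/2+Q_1x+Q_0}\sigma$ with $Q_0,Q_1\in\C[[\bar t]]$. Put $\sigma^-=\sigma(t-2[\la^{-1}])$. Then \eqref{tau} gives
\[
\psi^2=\Gamma^2e^{2xz}\,\frac{\Phi}{\sigma^2},\qquad
\Phi=\sigma\sigma^-+\frac{\sigma\sigma^-_x-\sigma_x\sigma^-}{2z},
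\]
where $\Gamma$ and $z=\la+O(\la^{-1})$ do not depend on $x$. The polynomial $\Phi$ is monic of degree $2n$ in $x$, and $\Phi\equiv\sigma^2$ modulo $\la^{-1}$.

We show that $\Phi$ is a square (compare \cite{Za}). Let $\mathbb F_0$ be the fraction field of $\C[[\bar t]]$, and let $\mathbb F=\mathbb F_0((\la^{-1}))$. After division by $\psi$, the equation
\[
\psi_{t_3}=\psi_{xxx}+3u\psi_x+\tfrac32u_x\psi
\]
is an identity in $\mathbb F(x)$. Let $x_1\in\overline{\mathbb F}$ be a root of $\Phi$ of multiplicity $2\rho$ that is not a root of $\sigma$. The left side has at most a simple pole at $x_1$. On the right side, the coefficient of $(x-x_1)^{-3}$ is $\rho(\rho-1)(\rho-2)$. So $\rho$ is an integer.

Consequently $\Phi=\sigma_1P^2$, where $\sigma_1,P\in\mathbb F[x]$ are monic and $\sigma_1$ is a squarefree divisor of $\sigma$. The field $\mathbb F_0$ is algebraically closed in $\mathbb F$, so $\sigma_1\in\mathbb F_0[x]$. The coefficients of a monic square root are found recursively, dividing only by $2$. Hence $P\in\mathbb F_0[[\la^{-1}]][x]$.

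Reducing modulo $\la^{-1}$ shows that $\sigma_1$ is a square, so $\sigma_1=1$. The same recursion then puts the coefficients of $P$ in $\C[[\bar t]][[\la^{-1}]]$, and $P\equiv\sigma$ modulo $\la^{-1}$.

Now set $\bar t=0$, and let $\la=\ell(z)$ be the inverse of $z(\la)$. Then $\psi=\Gamma Ke^{xz}$ with $K$ of the stated form. The equation $L\psi=\la\psi$ gives $L=K\ell(\pa)K^{-1}$. As $x\to\infty$ we have $K\to1$ and $L\to\ell(\pa)$, so $L^*=-L$ makes $\ell$ odd. It follows that $K^*K$ commutes with $\ell(\pa)$ and so has constant coefficients. Its limit is $1$, and hence $K^*K=1$.
\end{proof}

\begin{lemma}\label{fact}
Let $\mathbb K$ be $\C(y)$ or $\C((y^{-1}))$. Suppose that a monic operator $G\in\mathbb K[\pa_y]$ of order $n$ is a right factor of a nonzero operator with constant coefficients. Then $G$ annihilates $n$ independent functions $f_j(y)e^{c_jy}$ with $f_j\in\C[y]$. Its coefficients lie in $\C(y)$, and $G\to\prod_j(\pa_y-c_j)$ as $y\to\infty$.
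\end{lemma}

\begin{proof}
Let $\nul G$ be the sum over $c\in\C$ of the dimensions of the kernels of $G$ on $\mathbb Ke^{cy}$. This number is subadditive under products.

If $G$ annihilates $fe^{cy}\ne0$, then $G$ has the right factor $\pa_y-c-f'/f$. This factor has $\nul=1$, because logarithmic derivatives in $\mathbb K$ are $O(y^{-1})$. By induction, $\nul$ is at most the order of the operator.

An operator with constant coefficients attains this bound, and its kernel is spanned by polynomials times exponentials. So the same is true of its right factors. Splitting off first-order factors one at a time gives $G=\prod(\pa_y-c_j-r_j'/r_j)$ with $r_j\in\C(y)$.
\end{proof}

\begin{proposition}\label{complete}
Every rational CKP solution with $r(L)<\infty$ is one of the $L_{R,\mu,a}$.
\end{proposition}

\begin{proof}
Take $K$ and $\ell$ from Lemma \ref{dress}, and put $P=\sigma K$. Then $PP^*=\sigma(x)^2$.

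The ring $\C((\pa^{-1}))[x]$ is $\C((y^{-1}))[\pa_y]$ under the substitution $y=\pa$, $\pa_y=-x$. In this ring $\sigma^2$ has constant coefficients, and $P^*=\sum P_j(-\pa)x^j$ is monic up to sign. By Lemma \ref{fact}, the $P_j$ are rational functions. Let $\phi$ be a monic common denominator.

Then $G=K\phi(\pa)$ is a monic differential operator with coefficients in $\C(x)$. It satisfies $G^*G=\phi(-\pa)\phi(\pa)$, and it tends to $\phi(\pa)$ at infinity. By Lemma \ref{fact} again, $G$ annihilates independent functions $f_j(x)e^{c_jx}$, where the $c_j$ are the roots of $\phi$ with multiplicity. Choose $C$ to contain these roots, and define
\[
U_c=\{f/\phi:\ f\in O_c,\ \ (f_j(\pa_z)f)(c)=0\text{ whenever }c_j=c\}.
\]
These spaces satisfy the codimension condition for admissibility. Moreover $Ke^{xz}=\phi^{-1}Ge^{xz}\in U$, so $V_K\subset V(U)$. Both $\phi V_K$ and $\phi V(U)$ have codimension $\deg\phi$ in $\C[z]$. Hence $V_K=V(U)$. By Lemma \ref{rank}(a) and density, $U$ is isotropic, so it is admissible.

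Put $R=\ell^k$. The space $V(U)$ contains $\phi_1\C[z]$ for some polynomial $\phi_1\ne0$. On this subspace, the matrix of $\cB_R$ is, up to signs of its columns, the Hankel matrix of the series $R(z)\phi_1(z)\phi_1(-z)$. Its rank is at most $r(L)<\infty$. By Kronecker's theorem on Hankel matrices \cite[Chapter XV]{Ga}, $R$ is rational, so it is a background.

Lemma \ref{adm} now gives $(\mu,a)$. For every $x_0$ with $\sigma(x_0,0)\ne0$ we have $V(U)\cap\cA_-=V_K\cap\cA_-=0$. So Proposition \ref{constr}(c) gives $V_T=V_K$. This space has only one element of the form $1+O(z^{-1})$. The symbols of $T$ and $K$ therefore agree at every such $x_0$. Thus $L$ and $L_{R,\mu,a}$ agree at $\bar t=0$, and so they are equal.
\end{proof}

\subsection{The constraint on a Schubert cell}\label{cell}

For each $c$ define the matrix
\[
G_c=\big(\langle\zeta_c^{d_c}w_{c,i},w_{-c,j}\rangle\big)_{i,j\ge1}.
\]
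It satisfies $G_{-c}=-(-1)^{d_c}G_c^{\mathsf T}$.

\begin{lemma}\label{local}
We have $r(L_{R,\mu,a})=\nu+\sum_c\rk G_c$.
\end{lemma}

\begin{proof}
We have $L^k=TR(\pa)T^*$. By Lemma \ref{rank}(a), Proposition \ref{constr}(c) and density, $r(L)$ is the rank of $\langle Rf,g\rangle$ on $U$. This is the sum of the ranks of the blocks $U_c\times U_{-c}$. Since $U=U^\perp$, such a block has rank $\dim(U_c+RU_c)/U_c$.

Write $\zeta=\zeta_c$ and $d=d_c$. If $c$ is not a pole, the rank is $\dim(U_c+\zeta^dU_c)/U_c=\rk G_c$. If $c$ is a pole, it is
\[
\dim\frac{U_c+\zeta^{-d}U_c}{U_c}=\dim\frac{U_c+\zeta^dU_c}{\zeta^dU_c}=d+\rk G_c .
\]
The last equality holds because $\zeta^nO_c$ has codimension $n$ in $U_c$ and $n-d$ in $\zeta^dU_c$ for large $n$.
\end{proof}

\begin{proposition}\label{schur}
The submatrix of $G_c$ on the pivot rows and columns has determinant $\pm1$. Let $A_c$ be its Schur complement in $G_c$. Then $A=(A_c)\in\cM$. Moreover, there are $N$ of the coordinates of $a$, denoted $y$, such that $a\mapsto(y,A)$ is a polynomial isomorphism $\C^D\to\C^N\times\cM$.
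\end{proposition}

\begin{proof}
Fix $c$, and write $d=d_c$, $p_i=p_{c,i}$, $p'_j=p_{-c,j}$ and $a_{ij}=a^c_{ij}$. Put
\[
\kappa_{ij}=-1-p_i-p'_j=\mu_{c,i}+\mu_{-c,j}-i-j+1.
\]
This is the hook length on the cells of $\mu_c$, and it is negative elsewhere. It decreases strictly in $i$ and in $j$.

\emph{Weights.} Give $a_{ij}$ the weight $\kappa_{ij}>0$. In \eqref{w}, the coefficient of $E_{c,p_i+l}$ then has weight $l$. By \eqref{EE}, the entry $(G_c)_{ij}$ is homogeneous of weight $\kappa_{ij}-d$. It vanishes if $\kappa_{ij}<d$, equals $\pm1$ at a pivot, and has no constant term otherwise.

\emph{The pivot block.} Each row and each column contains at most one pivot. If $(i,j)$ and $(i',j')$ are pivots with $i<i'$, then $\kappa_{i'j}<d$, so $(G_c)_{i'j}=0$. The pivot block is thus triangular with diagonal entries $\pm1$, after its columns are reordered. In particular its inverse is polynomial in $a$.

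Since $\kappa_{ij}$ is a row term plus a column term, $(A_c)_{ij}$ is again homogeneous of weight $\kappa_{ij}-d$. No remaining row contains a pivot, so $A_c$ is supported on $Y_c$. The symmetry of $G$ passes to $A$, and hence $A\in\cM$.

\emph{Linear terms.} Let $(i,j)\in Y_c$. Row $i$ has no pivot, so $p_i+d$ is not one of the missing orders $-1-p'_l$. Hence $p_i+d=p_{i^*}$ for some $i^*>i$. Likewise $p'_j+d=p'_{j^*}$ for some $j^*>j$. Both $(i^*,j)$ and $(i,j^*)$ are cells of $\mu_c$, with hook length $\kappa_{ij}-d$.

The two off-diagonal blocks of $G_c$ vanish at $a=0$. So $(A_c)_{ij}$ has the same linear part as $(G_c)_{ij}$. From \eqref{w} and \eqref{EE} we get
\begin{equation}\label{lin}
(A_c)_{ij}=(-1)^da_{ij^*}-a_{i^*j}+(\text{a polynomial in variables of smaller weight}).
\end{equation}

\emph{Inversion.} Choose coordinates on $\cM$ as follows. From each pair $\pm c\ne0$ select one point, and take all entries on its diagram $Y_c$. On $Y_0$ take the entries with $i\le j$ for odd $k$, and those with $i<j$ for even $k$.

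Associate with the coordinate $(A_c)_{ij}$ the variable $a^c_{ij^*}$. These variables are distinct. Let $y$ be the list of the remaining $N$ variables. For $c=0$, write each variable with its smaller index as the row index.

If $c=0$ and $i=j$, then $d$ is odd and the linear part of \eqref{lin} is $-2a_{ii^*}$. In every other case, $a_{i^*j}$ has row index greater than $i$. We can therefore solve \eqref{lin} for $a_{ij^*}$ as a polynomial in $(y,A)$. The induction runs over increasing weight and, within one weight, over decreasing row index.
\end{proof}

\subsection{Proof of Theorem \ref{T2} and Corollary \ref{C}}

Part (a) of the theorem follows from Lemma \ref{seed}, Proposition \ref{constr} and Section \ref{darb}.

Existence in (b) is Proposition \ref{complete}. For uniqueness, set $\bar t=0$. The limit of $L$ as $x\to\infty$ is $\ell(\pa)$, which determines $R$. Two operators that conjugate $\ell(\pa)$ to $L$ differ by a factor with constant coefficients, so the condition $T\to1$ determines $T$. Then $V_T$ determines $U$, and Lemma \ref{adm} determines $(\mu,a)$.

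For (c), Proposition \ref{schur} gives $\sum_c\rk G_c=\gamma+\rk A$. Together with Lemma \ref{local} this is \eqref{rk2}. The last assertion follows from Lemma \ref{rank}(b).

To prove the corollary, we eliminate in each $A_c$. Let $i$ be its last nonzero row, and let $(i,j)$ be the last nonzero entry of that row. Place rooks at this cell and at its mirror. There are two cases.

Suppose that $c\ne0$, or that $c=0$ and $i=j$. Take the Schur complement of the entry $(i,j)$. The correction is supported in the rectangle with corner $(i,j)$, which lies in $Y_c$.

Suppose that $c=0$ and $j<i$. Take the Schur complement of the $2\times2$ block on $\{j,i\}$. Its $(i,i)$ entry is zero, so the $(j,j)$ entry of its inverse is zero. Every term of the correction thus contains an entry of row $i$ or of column $i$. The correction is therefore supported in the rectangles with corners $(i,j)$ and $(j,i)$, which lie in $Y_0$.

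In both cases the rook entry is any nonzero number. The entries to its left and above it are free, subject to the symmetry. The complement is an arbitrary matrix of the same kind on the smaller diagram that remains. Induction gives the strata, their parametrization, and $\rk A=|\cP|$.

The elimination only adds multiples of rows to earlier rows, and of columns to earlier columns. So the strata in $\cM$ are the orbits of the triangular groups, which act by congruence on $A_0$. One such orbit lies in the closure of another exactly when each lower right submatrix of the first has rank at most that of the corresponding submatrix of the second. This is proved in \cite[Chapter 15]{MS} for general matrices, in \cite{BC} for symmetric matrices, and in \cite{Ch} for skew matrices. It is the order $\cP\le\cP'$, and the corollary follows. \qed

\begin{remark}
The eigenfunctions are explicit as well. Write the form $\langle Rf,g\rangle$ on $U$ as in \eqref{dec}, and apply the functionals to $e^\theta\chi\in U$. Each $q$ is then a finite combination of Laurent coefficients of $e^\theta\chi$ at the points of $C$. The functions $\tau$ and $\rho=\tau q$ satisfy the bilinear equations of \cite[Theorem 1]{CCW}.
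\end{remark}

\section{Examples of the constrained CKP hierarchy}

\subsection{The $(1,m)$-constrained CKP hierarchy}

On the zero background $R=z$, every $d_c$ equals $1$ and the pivots are the corners. So a type occurs exactly when its partitions have at most $2m$ corners in total.

\begin{example}
For $m=1$, the nontrivial rational solutions on this background are as follows. Here $c\ne0$, and partitions not listed are empty.
\begin{center}
\begin{tabular}{lll}
type & variety & dimension\\ \hline
$\mu_0=(n^n)$ & $\C^n\times\{A\in\operatorname{Sym}_{n-1}:\rk A\le1\}$ & $2n-1$\\
$\mu_0=(n^l,l^{\,n-l})$, $n>l\ge1$ & affine space & $n+l-1$\\
$\mu_c=(n^l)$, $\mu_{-c}=(l^n)$ & affine space & $n+l-1$
\end{tabular}
\end{center}
The first variety is singular for $n\ge3$. The polynomial solution in \cite[Example 2]{CCW} has $\mu_0=(3,3,2)$, so it belongs to a four-parameter family. For $\mu_{\pm c}=(1)$, formula \eqref{main} gives, up to sign,
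\[
\tau^2=(a+x+3c^2t_3+5c^4t_5+\cdots)^2+\frac1{4c^2}.
\]
\end{example}

\begin{example}
Take $m=3$, $\mu_c=(5,5,2,2)$ and $\mu_{-c}=\mu_c'$, with $c\ne0$. Then $s=2$, $Y_c=(3,1)$ and $N=10$. A matrix of rank at most one on $Y_c$ is supported on the first row or on the first column. So $X_3$ has two components, of dimensions $13$ and $12$.
\end{example}

\subsection{The $(2,1)$-constrained CKP hierarchy}

This hierarchy contains the coupled KdV system of \cite{Loris01}.

\begin{example}
Let $R=z^2$ and $\mu_0=(n,n-1,\dots,1)$ with $n\ge3$. All hook lengths are odd, so $\gamma=0$. Also $Y_0=\{(i,j):i+j\le n\}$ and $N=n$. The matrix $A_0$ is skew of rank at most $2$.

The maximal placements are $\{(i,n-i),(n-i,i)\}$ with $1\le i<n/2$, and each has $\delta=n-2$. Hence $X_1$ has $\lfloor(n-1)/2\rfloor$ irreducible components, all of dimension $2n-2$. Each contains the locus $A=0$, which is the $n$-parameter Adler--Moser family of the KdV hierarchy \cite{AM}.
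\end{example}

\begin{example}
Let $R=z^2+\alpha z^{-2}$ with $\alpha\ne0$. Then $\nu=2=2m$, so there can be no pivots and $A=0$. We have $d_c=2$ at $c=0$ and at the four roots of $c^4=\alpha$, and $d_c=1$ elsewhere. The only partitions without hooks of length $2$ are the staircases. The types are therefore triples of staircases, placed at $0$, $\pm\alpha^{1/4}$ and $\pm\sqrt{-1}\,\alpha^{1/4}$. If these have $n_0,n_1,n_2$ rows, then $X_1\cong\C^{n_0+n_1+n_2}$.
\end{example}

\section{Conclusions and Discussions}

We have reduced the constraint \eqref{con} to the rank of an explicit matrix, both for Darboux transforms of $L=\pa$ and for all rational solutions. The results go beyond earlier work in three ways.
\begin{itemize}
\item The sufficient condition of \cite{CCW} is extended to a necessary and sufficient one, including the conditions on the integration constants.
\item The classification of \cite{KL} is extended from $m=0$ to every $m$, to conditions at nonzero spectral points, and to all constant backgrounds. Each rational Lax operator appears exactly once.
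\item The families are determined as algebraic varieties. They are affine spaces when $s=0$, but in general they can be singular and can have components of different dimensions.
\end{itemize}
We have worked over $\C$ and have not selected the real nonsingular solutions. For soliton tau functions on the zero background, Theorem \ref{T1} decides whether a given Gram determinant is a solution, but we have not determined the components of the resulting varieties.

\end{document}
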